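\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{corollary}[theorem]{\sc Corollary}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\one}{\mathbf{1}}
\def\cA{\mathcal{A}}\def\cB{\mathcal{B}}\def\cC{\mathcal{C}}\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}\def\cH{\mathcal{H}}\def\cJ{\mathcal{J}}\def\cM{\mathcal{M}}
\def\cP{\mathcal{P}}\def\cR{\mathcal{R}}
\def\bE{\mathbb{E}}\def\bN{\mathbb{N}}\def\bP{\mathbb{P}}\def\bQ{\mathbb{Q}}
\def\bR{\mathbb{R}}\def\bV{\mathbb{V}}\def\bZ{\mathbb{Z}}
\def\hQ{\widehat{\mathbb{Q}}}\def\hE{\widehat{E}}
\def\kS{\mathfrak{S}}\def\Ospace{\mathbf{\Omega}}
\def\w{\omega}\def\e{\varepsilon}

\begin{document}

\title[Quenched large deviations and zero entropy for RWDRE]{Quenched large deviations and zero entropy for\\ random walk in a dynamic random environment}
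\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{60K37, 60F10, 82C41, 82C44.}
\keywords{Random walk, dynamic random environment, quenched large deviations, empirical process, specific relative entropy, ellipticity, weak disorder.}

\begin{abstract}
We prove the level-3 quenched large deviation principle for random walk in a temporally independent, spatially stationary environment on $\bZ^d$, with no ellipticity assumption, and we identify its rate function. It equals the averaged rate function at measures under which the environment has zero specific relative entropy, and it is infinite elsewhere. For i.i.d.\ environments we then show that the level-1 averaged and quenched rate functions agree at a velocity if and only if the environment marginal of the averaged minimizer is absolutely continuous. This holds in every dimension and at every velocity, and it can fail without spatial independence. These results answer questions of Rassoul-Agha, Sepp\"al\"ainen and Yilmaz.
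\end{abstract}

\maketitle

\section{Introduction}

We first explain the questions and their history. We then set up the random walk in a dynamic random environment (RWDRE) and its empirical process, and close the section with an outline.

\subsection{Background}

A rare event for a walk in a random environment can be produced by unlikely steps or by an unlikely environment. Rassoul-Agha, Sepp\"al\"ainen and Yilmaz \cite{RSY17} separated these two costs for RWDRE. They showed that the averaged rate of a stationary law $\mu$ of the process seen from the particle is a sum
\[
h(\mu_\Omega\,|\,\bP)+H_q(\mu),
\]
where the first term is the specific relative entropy of the environment and the second is a Donsker--Varadhan entropy of the steps. The quenched rate function was less well understood. It was known to exist under a moment condition on the logarithms of the transition probabilities, and it was given as the lower semicontinuous regularization of a restriction of $H_q$.

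Section 3.8 of \cite{RSY17} raises, among others, the following questions. What is the difference between this regularization and $H_q$? Does equality of the level-1 averaged and quenched rate functions at a velocity $\xi$ force the environment marginal of the averaged minimizer $\mu^\xi$ to be absolutely continuous? Do the level-1 rate functions differ at all atypical velocities when $d=2$?

We answer these three questions. The quenched rate is $H_q(\mu)$ if $h(\mu_\Omega\,|\,\bP)=0$ and is infinite otherwise, and no ellipticity is needed for this. The answer to the second question is yes for i.i.d.\ environments and no in general. The answer to the third is yes for i.i.d.\ environments, apart from an explicit degenerate case.

\subsection{The model}

Let $d\ge1$, let $\cR\subset\bZ^d$ be finite with $|\cR|\ge2$, and let $\cP$ be the simplex of probability vectors on $\cR$. An environment is an element $\w=(\w_{i,x})$ of $\Omega=\cP^{\bZ\times\bZ^d}$, and $\bar\w_i=(\w_{i,x})_{x\in\bZ^d}$ is its $i$th \emph{level}. Translations act by $(T_{j,y}\w)_{i,x}=\w_{i+j,x+y}$. Under the quenched measure $P_0^\w$ the walk starts at $X_0=0$, and its step $Z_{i+1}=X_{i+1}-X_i$ has conditional law $\w_{i,X_i}$ given the past.

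The environment has law $\bP$, with expectation $\bE$. The standing assumptions are those of \cite{RSY17}.
\begin{itemize}
\item \emph{Temporal independence:} the levels are i.i.d.\ with law $\bP_s$.
\item \emph{Spatial translation invariance:} $\bP_s$ is invariant under translations of $\bZ^d$.
\end{itemize}
We say that the environment is \emph{i.i.d.} if, in addition, $\bP_s$ is a product measure. The averaged measure on $\Ospace_\bN=\Omega\times\cR^\bN$ is $P_0=\bP(d\w)P_0^\w$. Discarding steps that never occur, we assume $\hat q(z):=\bE[\w_{0,0}(z)]>0$ for all $z\in\cR$. Individual transition probabilities are allowed to vanish. Let $\cD$ be the convex hull of $\cR$, let $\mathrm{ri}(\cD)$ be its relative interior, and let $\xi^*=\sum_z\hat q(z)z$.

\subsection{Large deviation principles and the point of view of the particle}

Probability measures $(Q_n)$ satisfy a large deviation principle (LDP) with lower semicontinuous rate function $I$ if $\liminf n^{-1}\log Q_n(G)\ge-\inf_GI$ for open $G$ and $\limsup n^{-1}\log Q_n(F)\le-\inf_FI$ for closed $F$.

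The shift $S(\w,(z_i)_{i\ge1})=(T_{1,z_1}\w,(z_{i+1})_{i\ge1})$ is a continuous map of the compact space $\Ospace_\bN$. The empirical process
\[
L_n^\infty=\frac1n\sum_{i=0}^{n-1}\delta_{S^i(\w,(Z_j)_{j\ge1})}
\]
takes values in the compact space $\cM_1(\Ospace_\bN)$ of probability measures. Level-3 LDPs concern $L_n^\infty$, and level-1 LDPs concern $X_n/n$. The subscripts $a$ and $q$ stand for averaged and quenched. We write $\cM_S$ for the set of $S$-invariant probability measures, $\mu_\Omega$ for the $\Omega$-marginal of $\mu$, and $E^\mu$ for expectation under $\mu$.

\subsection{Further notation}

For $n\le\infty$ let $\kS_{0,n}=\sigma\{\bar\w_i:0\le i<n\}$ and $\cA_{0,n}=\sigma\{\bar\w_i,Z_{i+1}:0\le i<n\}$. The $i$th \emph{slab} is the pair $((\w_{i,X_i+x})_{x\in\bZ^d},Z_{i+1})$. The first $n$ slabs generate $\cA_{0,n}$, and $S$ shifts the sequence of slabs. A function of finitely many levels and steps becomes $\cA_{0,\infty}$-measurable when composed with a high power of $S$. Hence a measure in $\cM_S$ is determined by its restrictions to the $\cA_{0,n}$.

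The following consequence of the standing assumptions is used repeatedly.
\be\label{restart}
\parbox{0.85\textwidth}{If $x(\w)$ is $\kS_{0,n}$-measurable, then under $\bP$ the nonnegative levels of $T_{n,x(\w)}\w$ are independent of $\kS_{0,n}$ and are i.i.d.\ with law $\bP_s$.}
\ee
Let $\cR_n$ be the set of sums of $n$ elements of $\cR$, so that $|\cR_n|\le Cn^d$ for $n\ge1$. Relative entropy on a $\sigma$-algebra $\mathcal F$ is denoted by $H_{\mathcal F}(\cdot\,|\,\cdot)$. The constants $c,C\in(0,\infty)$ may change from line to line.

\subsection{Content and organization of the article}

Section \ref{sec:prev} recalls what is known. Section \ref{sec:results} states our results, and those of Section $3.n$ are proved in Section $3+n$:
\begin{itemize}
\item[(i)] the specific entropy of the environment (Section \ref{sec:entropy});
\item[(ii)] the level-3 quenched LDP and its rate function (Section \ref{sec:LDP});
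\item[(iii)] criteria for equality of the level-1 rate functions (Section \ref{sec:equality});
\item[(iv)] i.i.d.\ environments (Section \ref{sec:iid});
\item[(v)] a spatially correlated counterexample (Section \ref{sec:corr}).
\end{itemize}
Two estimates are deferred to the appendices.

\section{Summary of previous results on large deviations}\label{sec:prev}

For $\mu\in\cM_S$ put
\be\label{hdef}
h(\mu\,|\,P_0)=\lim_{n\to\infty}\frac1nH_{\cA_{0,n}}(\mu\,|\,P_0)=\sup_{n\ge1}\frac1nH_{\cA_{0,n}}(\mu\,|\,P_0)
\ee
and
\[
\cE_n(\mu)=H_{\kS_{0,n}}(\mu_\Omega\,|\,\bP),\qquad h(\mu_\Omega\,|\,\bP)=\lim_{n\to\infty}\frac1n\cE_n(\mu).
\]
Let $\bar\mu$ be the $S$-invariant extension of $\mu$ to two-sided sequences of steps, and let $\pi^{\bar\mu}$ be the conditional law of $Z_1$ under $\bar\mu$ given $\w$ and $(Z_i)_{i\le0}$. Define
\[
H_q(\mu)=E^{\bar\mu}\Bigl[\,\sum_{z\in\cR}\pi^{\bar\mu}(z)\log\frac{\pi^{\bar\mu}(z)}{\w_{0,0}(z)}\Bigr].
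\]
The next theorem requires no ellipticity. Results from \cite{RSY17} are numbered as in its arXiv version.

\begin{theorem}[{\cite[(3.1), Theorems 3.1 and 3.10]{RSY17}}]\label{thm:av}
The identity \eqref{hdef} holds. The laws $P_0(L_n^\infty\in\cdot\,)$ satisfy an LDP whose rate function $I_{3,a}$ is infinite off $\cM_S$, and for $\mu\in\cM_S$,
\[
I_{3,a}(\mu)=h(\mu\,|\,P_0)=h(\mu_\Omega\,|\,\bP)+H_q(\mu).
\]
\end{theorem}

The level-1 averaged rate function $I_{1,a}$ is the Cram\'er rate function of $\hat q$. It is finite and continuous on $\cD$.

The level-3 quenched LDP was proved in \cite{RSY13} and \cite[Theorems 2.2 and 3.7]{RSY17} under the assumption
\be\label{polyell}
\text{there is $t>d+1$ such that $\bE[|\log\w_{0,0}(z)|^t]<\infty$ for all $z\in\cR$.}
\ee
Its rate function is the lower semicontinuous regularization $(H_{q,\bP}^{S,+})^{**}$ of the function $H_{q,\bP}^{S,+}$ that equals $H_q(\mu)$ if $\mu\in\cM_S$ and $\mu_\Omega\ll\bP$ on $\kS_{0,\infty}$, and is infinite otherwise. A subadditive proof at level 1, under uniform ellipticity, is in \cite{CDRRS13}.

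For $\xi\in\mathrm{ri}(\cD)$, the averaged contraction from level 3 to level 1 has a unique minimizer $\mu^\xi$. Theorem 3.12 of \cite{RSY17} says that $I_{1,a}(\xi)=I_{1,q}(\xi)$ is equivalent to $h(\mu^\xi_\Omega\,|\,\bP)=0$, provided that every $\w_{0,0}(z)$ has a finite negative moment. For nearest-neighbor walks in nondegenerate, uniformly elliptic i.i.d.\ environments, the two rate functions differ at all $\xi\ne\xi^*$ if $d=1$, and at $\xi\neq\xi^*$ near $\xi^*$ if $d=2$ \cite{YZ10}. They agree near $\xi^*$ if $d\ge3$ \cite{Yil09}.

For directed polymers with i.i.d.\ site weights, Junk and Lacoin \cite{JL24,JL25} proved that strong disorder implies very strong disorder, for the simple random walk and, above the $L^2$ threshold, for general walks. Their argument has been adapted to a continuum model in \cite{HXX26}. At the $L^2$ threshold they rely on results for pinning models \cite{Bir04,BT10,BS10}. These theorems do not cover RWDRE, where the weights of the steps out of a site depend on the step and satisfy a linear constraint.

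\section{Results}\label{sec:results}

\subsection{The specific entropy of the environment}

For $\mu\in\cM_S$ let
\[
\cJ_n(\mu)=\cE_n(\mu)-\cH^\mu(X_n\,|\,\kS_{0,n}),
\]
where $\cH^\mu(\cdot\,|\,\cdot)$ is conditional Shannon entropy under $\mu$.

\begin{proposition}\label{prop:ent}
For $\mu\in\cM_S$ we have $h(\mu_\Omega\,|\,\bP)=\sup_n\cJ_n(\mu)/n$. This function of $\mu$ is affine and lower semicontinuous on $\cM_S$, and
\be\label{gap}
h(\mu_\Omega\,|\,\bP)=0\iff\cJ_n(\mu)\le0\ \ \forall n\iff\cE_n(\mu)\le\log|\cR_n|\ \ \forall n.
\ee
\end{proposition}

Thus the entropy of the environment grows either linearly or at most logarithmically.

\subsection{Level-3 quenched LDP}

Our first main result uses only the two standing assumptions.

\begin{theorem}[Level-3 quenched LDP]\label{thm:LDP}
For $\bP$-a.e.\ $\w$, the laws $P_0^\w(L_n^\infty\in\cdot\,)$ satisfy an LDP with rate function
\be\label{I3q}
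I_{3,q}(\mu)=\begin{cases}H_q(\mu)=I_{3,a}(\mu)&\text{if $\mu\in\cM_S$ and $h(\mu_\Omega\,|\,\bP)=0$,}\\ \infty&\text{otherwise.}\end{cases}
\ee
\end{theorem}

The contraction principle and the uniqueness of rate functions give the following.

\begin{corollary}\label{cor:level1}
For $\bP$-a.e.\ $\w$, the laws $P_0^\w(X_n/n\in\cdot\,)$ satisfy an LDP with rate function
\be\label{I1q}
I_{1,q}(\xi)=\min\{H_q(\mu):\ \mu\in\cM_S,\ h(\mu_\Omega\,|\,\bP)=0,\ E^\mu[Z_1]=\xi\},
\ee
where $\min\emptyset=\infty$. Under \eqref{polyell}, the regularization $(H_{q,\bP}^{S,+})^{**}$ is given by \eqref{I3q}.
\end{corollary}

For spatially constant environments the constraint in \eqref{I3q} reads $\mu_\Omega=\bP$, and the formula goes back to Comets \cite{Com89} and Sepp\"al\"ainen \cite{Sep93}. A quenched rate function that is an averaged one restricted to a subset also occurs for words cut from a letter sequence \cite{Bir08,BGH10}.

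\subsection{Equality of the averaged and quenched rate functions}\label{ss:eq}

We allow every $\xi\in\cD$, including boundary points. Let $p=p^\xi$ minimize $H(p\,|\,\hat q)$ among probability vectors on $\cR$ with mean $\xi$. The following facts are standard. The minimum is $I_{1,a}(\xi)$. The support $\cR^\xi$ of $p$ consists of the points of $\cR$ in the smallest face of $\cD$ containing $\xi$, and $\log(p/\hat q)$ is affine on $\cR^\xi$. Let $d_\xi$ be the dimension of this face. Put
\[
\eta_{i,x}(z)=\w_{i,x}(z)\frac{p(z)}{\hat q(z)},\qquad w_{i,x}=\sum_{z\in\cR}\eta_{i,x}(z).
\]
These variables are bounded, $\bE[\eta_{i,x}(z)]=p(z)$, and $\bE[w_{i,x}]=1$.

Let $\mu^\xi\in\cM_S$ be the measure under which the slabs, indexed by $\bZ$, are i.i.d.\ with law $\bP_s(d\bar\w_0)\eta_{0,0}(z)$. For $\xi\in\mathrm{ri}(\cD)$ this is the measure $\mu^\xi$ of \cite{Yil09,RSY17}. Define
\[
u_n(x)=\sum_{0=x_0,x_1,\dots,x_n=x}\ \prod_{i=0}^{n-1}\eta_{i,x_i}(x_{i+1}-x_i),\qquad u_n=\sum_xu_n(x),
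\]
where the first sum is over paths with steps in $\cR$. Then $u_n$ is the density of $\mu^\xi_\Omega$ with respect to $\bP$ on $\kS_{0,n}$. It is a $\bP$-martingale, and we denote its limit by $u_\infty$.

\begin{theorem}\label{thm:eq}
For every $\xi\in\cD$ the following are equivalent.
\begin{itemize}
\item[(i)] $I_{1,a}(\xi)=I_{1,q}(\xi)$.
\item[(ii)] $I_{1,q}(\xi)=H_q(\mu^\xi)$.
\item[(iii)] $I_{3,q}(\mu^\xi)=H_q(\mu^\xi)$.
\item[(iv)] $h(\mu^\xi_\Omega\,|\,\bP)=0$.
\end{itemize}
When they hold, $\mu^\xi$ is the unique minimizer in \eqref{I1q}. They are implied by
\begin{itemize}
\item[(v)] $\mu^\xi_\Omega\ll\bP$ on $\kS_{0,\infty}$.
\end{itemize}
\end{theorem}

This removes both ellipticity hypotheses from \cite[Theorem 3.12]{RSY17} and extends it to the boundary of $\cD$.

\subsection{I.i.d.\ environments}

Our second main result is the converse implication.

\begin{theorem}\label{thm:iid}
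If the environment is i.i.d., then statements {\rm(i)--(v)} of Theorem \ref{thm:eq} are equivalent for every $\xi\in\cD$.
\end{theorem}

In the terminology of \cite[Section 3.8]{RSY17}, there is no regime of strong but not very strong disorder. This is the RWDRE counterpart of the theorem of Junk and Lacoin.

\begin{corollary}\label{cor:iid}
Let the environment be i.i.d., and put $\cC=\{\xi\in\cD:I_{1,a}(\xi)=I_{1,q}(\xi)\}$.
\begin{itemize}
\item[(a)] $\cC$ is closed. For every $\xi\in\cC\cap\mathrm{ri}(\cD)$ we have $\bP(u_\infty>0)=1$ and
\be\label{doob}
\mu^\xi(Z_1=z\,|\,\kS_{0,\infty})=\eta_{0,0}(z)\,\frac{u_\infty\circ T_{1,z}}{u_\infty}.
\ee
\item[(b)] If $d_\xi\le2$, then $\xi\in\cC$ if and only if $\bP(w_{0,0}=1)=1$.
\item[(c)] If $d\le2$ and the law of $\w_{0,0}$ is not carried by a proper affine subspace of $\cP$, then $\cC=\{\xi^*\}$.
\end{itemize}
\end{corollary}

Part (a) shows that the Doob transform description of $\mu^\xi$ persists at the phase boundary $\partial\cC\cap\mathrm{ri}(\cD)$. Part (c) covers the two-dimensional Dirichlet model studied numerically in \cite{BHL26}. Some nondegeneracy is needed in (c). For a nearest-neighbor walk on $\bZ^2$ with deterministic $\w_{0,0}(\pm e_2)$, we have $w_{0,0}=1$ along a curve of velocities through $\xi^*$.

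\subsection{Spatially correlated environments}

The independence assumption cannot be dropped from Theorem \ref{thm:iid}. Let $d\ge3$ and $\cR=\{\pm e_1,\dots,\pm e_d\}$. Independently for each $i$, let $(\theta_{i,x})_{x\in\bZ^d}$ be the signs of a centered Gaussian field with covariance $(1+|x-y|^2)^{-1}$. For $0<\e<1$ put
\be\label{example}
\w_{i,x}(z)=\frac1{2d}\bigl(1+\e\theta_{i,x}\langle z,e_1\rangle\bigr).
\ee
This environment is uniformly elliptic and spatially mixing.

\begin{proposition}\label{prop:corr}
Let $\xi\in\mathrm{ri}(\cD)$ with $\langle\xi,e_1\rangle\ne0$. For the environment \eqref{example} with small enough $\e$, we have $I_{1,a}(\xi)=I_{1,q}(\xi)$, but $\mu^\xi_\Omega\perp\bP$ on $\kS_{0,\infty}$.
\end{proposition}

Cao, Rang and Wu \cite{CRW26} established the same effect of inverse square correlations for Brownian polymers in Gaussian environments.

\subsection{Additional remarks and open problems}

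Suppose that $I_{1,a}(\xi)<I_{1,q}(\xi)<\infty$. Formula \eqref{I1q} has a minimizer, but we do not know whether it is unique. It is expected in \cite[Section 3.8]{RSY17} that, for i.i.d.\ environments satisfying \eqref{polyell} and $\xi\in\mathrm{ri}(\cD)$, no minimizer then has an absolutely continuous marginal on $\kS_{0,\infty}$. We do not settle this question.

\section{The specific entropy of the environment}\label{sec:entropy}

\begin{proof}[Proof of Proposition \ref{prop:ent}]
By the chain rule, $\cJ_n(\mu)$ is the entropy of the law of $(\bar\w_0,\dots,\bar\w_{n-1},X_n)$ relative to the finite measure
\[
\lambda_n=\bP_s^{\otimes n}\otimes(\text{counting measure on }\cR_n).
\]
The variational formula for relative entropy gives
\be\label{Jvar}
\cJ_n(\mu)=\sup_\psi\Bigl\{E^\mu[\psi(\w,X_n)]-\log\sum_{x\in\cR_n}\bE[e^{\psi(\cdot,x)}]\Bigr\},
\ee
where each $\psi(\cdot,x)$ is continuous and $\kS_{0,n}$-measurable. So $\cJ_n$ is lower semicontinuous. Moreover,
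\be\label{JE}
\cE_n(\mu)-\log|\cR_n|\le\cJ_n(\mu)\le\cE_n(\mu).
\ee

Consider the pair
\[
\bigl((\bar\w_0,\dots,\bar\w_{n-1},X_n),\ (\bar\w_0,\dots,\bar\w_{m-1},X_m)\circ S^n\bigr).
\]
It arises from $(\bar\w_0,\dots,\bar\w_{n+m-1},X_n,X_{n+m}-X_n)$ by translating the last $m$ levels by $X_n$. This map is a bijection, and it preserves $\lambda_n\otimes\lambda_m$. Hence the entropy of the pair relative to $\lambda_n\otimes\lambda_m$ is
\[
\cE_{n+m}(\mu)-\cH^\mu(X_n,X_{n+m}\,|\,\kS_{0,n+m})\le\cJ_{n+m}(\mu).
\]
Entropy relative to a product measure is at least the sum of the marginal entropies. By $S$-invariance we get $\cJ_{n+m}\ge\cJ_n+\cJ_m$.

Fekete's lemma and \eqref{JE} now give $\lim\cE_n/n=\sup\cJ_n/n$. Lower semicontinuity and \eqref{gap} follow. Affinity follows from the standard bounds
\be\label{affine}
0\le tH(\mu\,|\,\lambda)+(1-t)H(\nu\,|\,\lambda)-H(t\mu+(1-t)\nu\,|\,\lambda)\le\log2,
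\ee
valid for $0<t<1$ when $H(\mu\,|\,\lambda)$ and $H(\nu\,|\,\lambda)$ are finite. If one of these is infinite, so is the entropy of the mixture.
\end{proof}

\section{Level-3 quenched LDP}\label{sec:LDP}

The function \eqref{I3q} is lower semicontinuous by Theorem \ref{thm:av} and Proposition \ref{prop:ent}. The upper bound uses a coarse graining similar to that of Comets and Vargas \cite{CV06}.

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:LDP}]
Fix a countable base of open subsets of $\cM_1(\Ospace_\bN)$. By Markov's inequality, the Borel--Cantelli lemma and Theorem \ref{thm:av}, almost surely every $G$ in the base satisfies
\be\label{up1}
\limsup_{n\to\infty}\frac1n\log P_0^\w(L_n^\infty\in G)\le-\inf_{\overline G}I_{3,a}.
\ee

Let $\mu\in\cM_S$ have $h(\mu_\Omega\,|\,\bP)>0$. Then $\cJ_m(\mu)>0$ for some $m$. By \eqref{Jvar} there are $\psi$ and $\gamma>0$ such that
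\[
\sum_{x\in\cR_m}\bE[e^{\psi(\cdot,x)}]=1\qquad\text{and}\qquad E^\mu[\psi(\w,X_m)]>\gamma.
\]
Choose a basic neighborhood $G$ of $\mu$ on which the second inequality holds. Suppose that some path with steps in $\cR$ has $L_n^\infty\in G$. Splitting the times $i<n$ into residue classes modulo $m$, we find $0\le j<m$ and sites $x_0\in\cR_j$, $x_{l+1}\in x_l+\cR_m$ with
\[
\sum_{l\ge0:\ j+lm<n}\psi(T_{j+lm,x_l}\w,\,x_{l+1}-x_l)>n\gamma/m.
\]
The exponential of the left side, summed over all such sequences $(x_l)$, has expectation $|\cR_j|$. So the probability that such a path exists is at most $m|\cR_m|e^{-n\gamma/m}$. Almost surely, therefore,
\be\label{up2}
P_0^\w(L_n^\infty\in G)=0\quad\text{for all large }n.
\ee
Only countably many sets $G$ are involved. The upper bound follows from \eqref{up1}, \eqref{up2}, the lower semicontinuity of $I_{3,a}$, and compactness.
\end{proof}

For the lower bound we use \eqref{gap} to find time scales on which imitating $\mu$ costs only a bounded amount of environment entropy. Ellipticity is replaced by the fact that the walk can reach a positive fraction of the relevant sites. To state this, let
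\[
A_n(\w)=\{x:P_0^\w(X_n=x)>0\}.
\]
For $0<\beta\le1/|\cR|$, let $A_n^\beta(\w)\ne\emptyset$ be the set of endpoints of those $n$-step paths from the origin whose steps all have probability at least $\beta$. Let $\bV\subset\bR^d$ be the linear span of all $v$ such that $\bP(v\in A_n-A_n)>0$ for some $n$. Put
\[
r=\dim\bV,\qquad\bV_n=\{x\in\bV\cap\bZ^d:|x|\le n\operatorname{diam}\cR\}.
\]
Then $A_n-A_n\subset\bV_n$ almost surely, $\bV_n-\bV_n\subset\bV_{2n}$, and $|\bV_n|\le Cn^r$.

\begin{lemma}\label{lem:volume}
There are $\beta,c>0$ such that $\bE|A_n^\beta|\ge cn^r$ for all $n\ge1$.
\end{lemma}

The proof is in Appendix \ref{app:volume}.

Fix $\lambda>0$ and a continuous, vector-valued, $\cA_{0,k}$-measurable function $f$, with supremum norm $\|f\|$. The sum $F_n=\sum_{0\le i\le n-k}f\circ S^i$ is $\cA_{0,n}$-measurable, and $|F_{n+m}-F_n-F_m\circ S^n|\le k\|f\|$. For a vector $a$ define
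\[
Y_n^a(x)=\log E_0^\w\bigl[e^{-\lambda|F_n-na|},\,X_n=x\bigr]-\lambda k\|f\|,\qquad Y_n^a=\max_xY_n^a(x).
\]
With $C_0=\lambda((k+1)\|f\|+|a|)$ we have
\be\label{Ybound}
\log P_0^\w(X_n=x)-C_0n\le Y_n^a(x)\le0.
\ee
In particular $Y_n^a/n$ is bounded. The Markov property gives, for every $x$,
\be\label{Ysuper}
Y_{n+m}^{(na+ma')/(n+m)}\ge Y_n^a(x)+Y_m^{a'}\circ T_{n,x}.
\ee

\begin{lemma}\label{lem:Y}
The limit $y(a)=\lim\bE[Y_n^a]/n$ exists and is concave and continuous in $a$. Almost surely, $\liminf Y_n^a/n\ge y(a)$ for all $a$. For each $a$, $Y_n^a/n\to y(a)$ in probability.
\end{lemma}

\begin{proof}
In \eqref{Ysuper} take for $x$ a $\kS_{0,n}$-measurable maximizer of $Y_n^a(\cdot)$, and use \eqref{restart}. The case $a=a'$ shows that $\bE[Y_n^a]$ is superadditive. The case $n=m$ shows that $y$ is midpoint concave. Both $Y_n^a/n$ and $y$ are $\lambda$-Lipschitz in $a$.

Iterating \eqref{Ysuper} over blocks of length $m$ bounds $Y_n^a$ below by a sum of i.i.d.\ copies of $Y_m^a$ plus a bounded remainder. Thus $\liminf Y_n^a/n\ge\bE[Y_m^a]/m$ almost surely. Let $m\to\infty$, and use the Lipschitz bound to treat all $a$ at once. Finally, $\bE[(Y_n^a/n-y(a))^-]\to0$ by bounded convergence. Since the means converge, $Y_n^a/n\to y(a)$ in $L^1$.
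\end{proof}

\begin{proposition}\label{prop:key}
If $\mu\in\cM_S$ and $h(\mu_\Omega\,|\,\bP)=0$, then $y(E^\mu[f])\ge-I_{3,a}(\mu)$.
\end{proposition}

\begin{proof}
Assume $I:=I_{3,a}(\mu)<\infty$. Put $a=E^\mu[f]$ and $Y_n=Y_n^a$. In Steps 1--3, $\mu$ is ergodic.

\smallskip
\emph{Step 1: good environments under $\mu$.} By the chain rule and \eqref{hdef}, the conditional law of $(Z_1,\dots,Z_m)$ under $\mu$ given $\kS_{0,m}$ has expected entropy at most $mI$ relative to $P_0^\w$. The variational formula for relative entropy then gives
\[
E^\mu\bigl[\log E_0^\w[e^{-\lambda|F_m-ma|}]\bigr]\ge-\lambda E^\mu|F_m-ma|-mI=-mI-o(m),
\]
where the equality is the ergodic theorem. Fixing the best endpoint costs at most $\log|\cR_m|$, so $E^\mu[-Y_m]\le mI+o(m)$. Fix $\e>0$ and put
\[
B_m=\{\w:Y_m(\w)\ge-m(I+2\e)\}\in\kS_{0,m}.
\]
Since $Y_m\le0$, Markov's inequality gives $\mu_\Omega(B_m)\ge\delta:=\e/(I+2\e)$ for all large $m$.

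\smallskip
\emph{Step 2: good starting points under $\bP$.} Fix $K\in\bN$. By \eqref{gap}, $0\le\cE_n(\mu)\le\log(Cn^d)$. Looking along powers of $K+1$, we find infinitely many $n$ for which
\be\label{scale}
\cE_{(K+1)n}(\mu)-\cE_n(\mu)\le C_K:=d\log(K+1)+1.
\ee
Take a large such $n$, and put $m=Kn$ and $\cB=\{x\in\bZ^d:T_{n,x}\w\in B_m\}$. We have $\mu(X_n\in\cB)\ge\delta$ by $S$-invariance, and $\mu(X_n\in A_n)=1$ because $\mu\ll P_0$ on $\cA_{0,n}$. Hence $\mu_\Omega(A_n\cap\cB\ne\emptyset)\ge\delta$.

Let $\nu$ be the law under which levels $0,\dots,n-1$ are distributed as under $\mu_\Omega$, and the next $m$ levels are independent of them with law $\bP_s^{\otimes m}$. By the chain rule, the left side of \eqref{scale} is $H_{\kS_{0,n+m}}(\mu_\Omega\,|\,\nu)$. The entropy inequality $\nu(E)\ge\exp\{-(H(\mu_\Omega\,|\,\nu)+\log2)/\mu_\Omega(E)\}$ (see \cite[Lemma 8.4]{RSY17}) gives
\[
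\nu(A_n\cap\cB\ne\emptyset)\ge\delta_1:=e^{-(C_K+\log2)/\delta}.
\]
Under $\nu$, the set $\cB$ is independent of $A_n$ and has the same translation invariant law as under $\bP$. Also $A_n$ lies in a translate of $\bV_n$ almost surely, because $\nu\ll\bP$. Therefore
\be\label{box}
\bP(\bV_n\cap\cB\ne\emptyset)\ge\delta_1.
\ee

\smallskip
\emph{Step 3: reaching a good point.} Let $A\subset\bV_n$ be deterministic. If $b\in\bV_n\cap\cB$, then $A+x$ meets $\cB$ for every $x\in b-A\subset\bV_{2n}$. Thus
\[
|A|\,\one\{\bV_n\cap\cB\ne\emptyset\}\le\sum_{x\in\bV_{2n}}\one\{(A+x)\cap\cB\ne\emptyset\}.
\]
Taking expectations gives $\bP(A\cap\cB\ne\emptyset)\ge\delta_1|A|/|\bV_{2n}|$. The same bound holds for translates of $A$. Since $A_n^\beta$ is independent of $\cB$, Lemma \ref{lem:volume} yields
\[
\bP(A_n^\beta\cap\cB\ne\emptyset)\ge\delta_1\bE|A_n^\beta|/|\bV_{2n}|\ge c\,\delta_1.
\]
On this event, \eqref{Ybound} and \eqref{Ysuper} give
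\[
Y_{(K+1)n}\ge-(C_0+|\log\beta|)n-Kn(I+2\e).
\]
This has probability at least $c\,\delta_1$ for infinitely many $n$. Convergence in probability in Lemma \ref{lem:Y} forces
\[
y(a)\ge-\frac{C_0+|\log\beta|+K(I+2\e)}{K+1}.
\]
Let $K\to\infty$ and then $\e\to0$.

\smallskip
\emph{Step 4: general $\mu$.} Let $\mu=\int\mu'\,\pi(d\mu')$ be the ergodic decomposition. An affine lower semicontinuous function $\Phi:\cM_S\to[0,\infty]$ satisfies $\Phi(\mu)=\int\Phi\,d\pi$ \cite[Lemma 5.4.24]{DS89}. This applies to $h(\mu_\Omega\,|\,\bP)$ by Proposition \ref{prop:ent}, and to $I_{3,a}$ by \eqref{affine}. So $\pi$-almost every $\mu'$ has $h(\mu'_\Omega\,|\,\bP)=0$. By the concavity of $y$,
\[
y(E^\mu[f])\ge\int y(E^{\mu'}[f])\,\pi(d\mu')\ge-\int I_{3,a}\,d\pi=-I_{3,a}(\mu).\qedhere
\]
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:LDP}]
Let $I_{3,q}(\mu)<\infty$ and let $G$ be an open neighborhood of $\mu$. There are $\e>0$ and a continuous vector-valued function $\tilde f$ of finitely many levels and steps, taken from a fixed countable family, such that $G$ contains every $\nu$ with $|E^\nu[\tilde f]-E^\mu[\tilde f]|<2\e$. Put $f=\tilde f\circ S^l$, with $l$ so large that $f$ is $\cA_{0,k}$-measurable for some $k$. Let $a=E^\mu[f]=E^\mu[\tilde f]$.

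Since $F_n/n-\int\tilde f\,dL_n^\infty=O(1/n)$, for large $n$ we have
\[
P_0^\w(L_n^\infty\in G)\ge P_0^\w(|F_n-na|<n\e)\ge e^{Y_n^a}-e^{-\lambda\e n}.
\]
Take an integer $\lambda>I_{3,a}(\mu)/\e$. Lemma \ref{lem:Y} and Proposition \ref{prop:key} give
\[
\liminf_{n\to\infty}\frac1n\log P_0^\w(L_n^\infty\in G)\ge-I_{3,a}(\mu)=-I_{3,q}(\mu).
\]
The exceptional null set depends only on $(f,\lambda)$, of which there are countably many.
\end{proof}

\section{Equality of the averaged and quenched rate functions}\label{sec:equality}

From now on fix $\xi\in\cD$ and write $\bQ=\mu^\xi$.

\begin{proof}[Proof of Theorem \ref{thm:eq}]
Let $\mu\in\cM_S$ have $E^\mu[Z_1]=\xi$. Its steps lie in $\cR^\xi$ almost surely, and $\log(p/\hat q)$ is affine there. Since $d\bQ/dP_0=\prod_{i=1}^np(Z_i)/\hat q(Z_i)$ on $\cA_{0,n}$, we obtain
\[
H_{\cA_{0,n}}(\mu\,|\,P_0)=H_{\cA_{0,n}}(\mu\,|\,\bQ)+nI_{1,a}(\xi).
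\]
By \eqref{hdef}, $I_{3,a}(\mu)\ge I_{1,a}(\xi)$, with equality if and only if $\mu=\bQ$. In particular,
\be\label{chain}
H_q(\bQ)\le I_{3,a}(\bQ)=I_{1,a}(\xi)\le I_{1,q}(\xi)\le I_{3,q}(\bQ).
\ee

Since $H_q(\bQ)<\infty$, (iii) and (iv) are equivalent by \eqref{I3q}. By \eqref{chain}, (iii) implies (ii), and (ii) implies (i). If (i) holds, then every minimizer $\mu$ in \eqref{I1q} has $I_{3,a}(\mu)=I_{1,a}(\xi)$ and so equals $\bQ$. A minimizer exists, so this proves (iv) and the uniqueness claim.

Finally, (v) makes $(u_n)$ uniformly integrable. Since $\log u_n\le Cn$,
\[
\cE_n(\bQ)=\bE[u_n\log u_n]\le\log A+Cn\,\bE[u_n,\,u_n>A]\qquad\text{for all }A\ge1.
\]
This gives (iv).
\end{proof}

We record three lemmas for the next two sections. None of them needs spatial independence. Put
\[
f_n(x)=\frac{u_n(x)}{u_n}=\bQ(X_n=x\,|\,\kS_{0,n}),\qquad V_n=\sum_{x,y}f_n(x)f_n(y)\operatorname{Cov}_\bP(w_{0,x},w_{0,y}),
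\]
with both set to zero where $u_n=0$, which is a $\bQ$-null event. The first lemma is a version of the overlap criterion of \cite{CSY03}.

\begin{lemma}\label{lem:dich}
Exactly one of the following holds on $\kS_{0,\infty}$.
\begin{itemize}
\item[(a)] $\mu^\xi_\Omega=u_\infty\bP$, and $\bQ$-a.s.\ $\sup_nu_n<\infty$ and $\sum_nV_n<\infty$.
\item[(b)] $\mu^\xi_\Omega\perp\bP$, and $\bQ$-a.s.\ $u_n\to\infty$ and $\sum_nV_n=\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
From $u_\infty=\sum_xu_n(x)\,u_\infty\circ T_{n,x}$ we get $\bE[u_\infty\,|\,\kS_{0,n}]=u_n\bE[u_\infty]$. Letting $n\to\infty$ gives $u_\infty=u_\infty\bE[u_\infty]$, so $\bE[u_\infty]\in\{0,1\}$. By the Lebesgue decomposition \cite[Theorem 5.3.3]{Dur10}, either $\mu^\xi_\Omega=u_\infty\bP$, or $\mu^\xi_\Omega\perp\bP$ and $u_n\to\infty$ $\bQ$-a.s.

Since $u_{n+1}=\sum_xu_n(x)w_{n,x}$, we have $E^\bQ[u_{n+1}\,|\,\kS_{0,n}]=u_n(1+V_n)$. So $u_n/\prod_{j<n}(1+V_j)$ is a nonnegative $\bQ$-martingale, and $u_n$ is $\bQ$-a.s.\ bounded on $\{\sum V_n<\infty\}$. This completes (b).

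For (a), stop $u_n$ when it first exceeds $A$. The stopped $\bP$-martingale is bounded, so its predictable quadratic variation is finite. Letting $A\to\infty$ gives $\sum u_n^2V_n<\infty$ $\bP$-a.s., and hence $\bQ$-a.s. Since $0<u_\infty<\infty$ $\bQ$-a.s., (a) follows.
\end{proof}

\begin{lemma}\label{lem:sing}
Let $\mathbb B_n$ be the ball with center $n\xi$ and radius $2\sqrt n\operatorname{diam}\cR$. Suppose there is $c>0$ such that, for all $n\ge1$, $V_n\ge c/n$ whenever $f_n(\mathbb B_n)\ge1/2$. Then $\mu^\xi_\Omega\perp\bP$ on $\kS_{0,\infty}$.
\end{lemma}

\begin{proof}
Chebyshev's inequality gives $\bQ(X_n\notin\mathbb B_n)\le1/4$, so $\bQ(V_n\ge c/n)\ge1/2$. In case (a) of Lemma \ref{lem:dich}, the event $E=\{\sum V_n\le A\}$ has $\bQ(E)\ge3/4$ for large $A$. Then $A\ge\sum_nE^\bQ[V_n,E]\ge\sum_nc/(4n)=\infty$, which is absurd.
\end{proof}

The next lemma rests on an idea of Junk and Lacoin \cite{JL24}: rare peaks of the point-to-point partition function along a $\bQ$-distributed path are incompatible with zero free energy. Proposition \ref{prop:ent} allows a short proof.

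\begin{lemma}\label{lem:peak}
If $h(\mu^\xi_\Omega\,|\,\bP)=0$, then $\sup_nu_n(X_n)<\infty$ $\bQ$-a.s.
\end{lemma}

\begin{proof}
For $0\le i\le j$ put $\Lambda_{i,j}=\log u_{j-i}(X_{j-i})\circ S^i$. This is a function of slabs $i,\dots,j-1$, and it satisfies
\[
\Lambda_{i,i}=0,\qquad\Lambda_{i,l}\ge\Lambda_{i,j}+\Lambda_{j,l},\qquad E^\bQ[\Lambda_{0,n}]=\cJ_n(\bQ).
\]
Suppose that $\bQ(\sup_j\Lambda_{0,j}=\infty)>\delta$ for some $\delta\in(0,1)$. Fix $t>4(d+2)\log(1/\delta)$, and choose $N$ with $\bQ(\max_{j\le N}\Lambda_{0,j}\ge t)\ge\delta$. The slabs are i.i.d., so restarting at each successive passage above $t$ gives
\[
\bQ\Bigl(\max_{j\le kN}\Lambda_{0,j}\ge kt\Bigr)\ge\delta^k.
\]
Put $n=kN\lceil\delta^{-k}\rceil$. Among $\lceil\delta^{-k}\rceil$ independent blocks of length $kN$, at least one contains such a peak with probability at least $1/2$. So $E^\bQ[\max_{i\le j\le n}\Lambda_{i,j}]\ge kt/2$.

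On the other hand, for $i\le j\le n$,
\[
\bQ(\Lambda_{i,j}\le-s)=\sum_x\bE[u_{j-i}(x),\,u_{j-i}(x)\le e^{-s}]\le|\cR_n|e^{-s}.
\]
A union bound gives
\[
E^\bQ\Bigl[\max_{i\le j\le n}\Lambda_{i,j}^-\Bigr]\le1+\log\bigl((n+1)^2|\cR_n|\bigr)\le(d+2)k\log(1/\delta)+o(k).
\]
Superadditivity implies $\Lambda_{0,n}\ge\max\Lambda_{i,j}-2\max\Lambda_{i,j}^-$. Hence $\cJ_n(\bQ)>0$ for large $k$, which contradicts \eqref{gap}.
\end{proof}

\section{I.i.d.\ environments}\label{sec:iid}

Let $\Gamma$ be the group generated by $\cR^\xi-\cR^\xi$. It is a lattice of rank $d_\xi$, and each $u_n(\cdot)$ is supported on a coset of $\Gamma$. Define a nonnegative kernel on $\Gamma$ by
\be\label{K}
K(v,v')=\sum_{z,z'\in\cR^\xi}\bE[\eta_{0,0}(z)\eta_{0,v}(z')]\,\one\{v'=v+z'-z\}.
\ee
The standing assumptions give, for every $g\ge0$,
\be\label{second}
\bE\Bigl[\sum_{x,y}u_n(x)u_n(y)g(y-x)\Bigr]=K^ng(0).
\ee
Let $\bar K$ be the transition kernel of the difference $\bar D_n$ of two independent $p$-walks. This walk is symmetric, aperiodic and irreducible on $\Gamma$. Write $\bar P_v,\bar E_v$ for its law and expectation from $v$, and $\tau_0=\inf\{n\ge0:\bar D_n=0\}$.

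In the rest of this section the environment is i.i.d. Then $K(v,\cdot)=\bar K(v,\cdot)$ for $v\ne0$. Put
\[
\sigma^2=\operatorname{Var}_\bP(w_{0,0}),\qquad O_n=\sum_xf_n(x)^2,\qquad g(v)=\bar P_v(\tau_0<\infty),\qquad\kappa=Kg(0).
\]
Thus $V_n=\sigma^2O_n$, and $\kappa$ is the total $K$-weight of the excursions from $0$ to $0$. We treat the cases $\kappa>1$ and $\kappa\le1$ separately. The use of a hitting function to prove localization in the next proposition goes back to Carmona and Hu \cite{CH06} and Yoshida \cite{Yos10}; see also \cite{JL24}.

\begin{proposition}\label{prop:super}
If $\kappa>1$ and $\mu^\xi_\Omega\perp\bP$ on $\kS_{0,\infty}$, then
\[
\bQ\Bigl(\sup_nu_n(X_n)=\infty\Bigr)>0.
\]
\end{proposition}

\begin{proof}
For $0<t<1$ let $g_t(v)=\bar E_v[t^{\tau_0}]$. This function is even, takes values in $[0,1]$, and vanishes at infinity. For $v\ne0$ we have $Kg_t(v)=g_t(v)/t$, and $Kg_t(0)\to\kappa$ as $t\uparrow1$. So we can fix $t$ and $\delta_0>0$ such that
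\[
Kg_t\ge g_t+2\delta_0\one_{\{0\}}.
\]
Put $U_n=\sum_{x,y}f_n(x)f_n(y)g_t(y-x)\in[0,1]$. Then $U_{n+1}=M/W^2$, where
\[
W=\sum_xf_n(x)w_{n,x},\qquad M=\sum_{x,y,z,z'}f_n(x)f_n(y)\eta_{n,x}(z)\eta_{n,y}(z')g_t(y+z'-x-z).
\]
Write $\bE_n=\bE[\,\cdot\,|\,\kS_{0,n}]$. Given $\kS_{0,n}$, level $n$ has density $W$ under $\bQ$. Since $1/W\ge2-W$, and $M=0$ when $W=0$,
\[
E^\bQ[U_{n+1}\,|\,\kS_{0,n}]=\bE_n[M/W,\,W>0]\ge\bE_n[M]-\bE_n[M(W-1)].
\]
The first term is $\sum_{x,y}f_n(x)f_n(y)Kg_t(y-x)\ge U_n+2\delta_0O_n$.

For the second term write $W-1=\sum_vf_n(v)(w_{n,v}-1)$. By independence, only the terms of $M$ with $x=v$ or $y=v$ contribute to $\bE_n[M(w_{n,v}-1)]$. With $\bar g(v)=\max_{z,z'\in\cR^\xi}g_t(v+z'-z)$, this gives
\[
|\bE_n[M(W-1)]|\le CO_n\max_v\sum_yf_n(y)\bar g(y-v),
\]
where $v$ and $y$ range over the support of $f_n$. Since $\bar g$ vanishes at infinity, the maximum tends to zero with $\max_xf_n(x)$. Hence there is $\delta>0$ such that
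\[
E^\bQ[U_{n+1}\,|\,\kS_{0,n}]\ge U_n+\delta_0O_n\qquad\text{on }\{\max_xf_n(x)\le\delta\}.
\]

Fix $n_0$ and let $T$ be the first $n\ge n_0$ with $\max_xf_n(x)>\delta$. Optional stopping gives $E^\bQ[\sum_{n_0\le n<T}O_n]\le1/\delta_0$. By Lemma \ref{lem:dich}(b), $\sum O_n=\infty$, so $T<\infty$ $\bQ$-a.s. Thus $\max_xf_n(x)>\delta$ infinitely often, while $u_n\to\infty$.

For any $A$, the first time $T'$ at which $\max_xf_n(x)>\delta$ and $u_n\ge A/\delta$ is therefore $\bQ$-a.s.\ finite. Given the levels before $T'$, the site $X_{T'}$ has law $f_{T'}$. So $\bQ(u_{T'}(X_{T'})\ge A)\ge\delta$. Let $A\to\infty$.
\end{proof}

\begin{proposition}\label{prop:sub}
If $\kappa\le1$ and $\sigma^2>0$, then $\bQ(\sum_nu_n(X_n)<\infty)>0$.
\end{proposition}

\begin{proof}
If $\kappa<1$, then \eqref{second} and a decomposition into excursions give
\[
\sum_nE^\bQ[u_n(X_n)]=\sum_n\sum_x\bE[u_n(x)^2]=\sum_nK^n(0,0)=\frac1{1-\kappa}.
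\]
The case $\kappa=1$ is proved in Appendix \ref{app:critical}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iid}]
We show that (iv) implies (v). If $\sigma^2=0$, then $u_n=1$ and (v) is trivial. If $\kappa>1$, then Lemma \ref{lem:peak} and Proposition \ref{prop:super} exclude singularity, and Lemma \ref{lem:dich} gives (v).

Let $\kappa\le1$ and $\sigma^2>0$. Given $\cA_{0,n}$, level $n$ has density $w_{n,X_n}$ under $\bQ$. Hence
\[
E^\bQ[u_{n+1}\,|\,\cA_{0,n}]=u_n+\sigma^2u_n(X_n).
\]
A nonnegative submartingale converges to a finite limit almost surely on the event that its compensator is finite. By Proposition \ref{prop:sub}, $\bQ(\sup u_n<\infty)>0$. Lemma \ref{lem:dich} again gives (v).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:iid}]
(a) The set $\cC=\{I_{1,q}-I_{1,a}\le0\}$ is closed, because $I_{1,q}$ is lower semicontinuous and $I_{1,a}$ is continuous on $\cD$. Let $\xi\in\cC\cap\mathrm{ri}(\cD)$. Then $\bE[u_\infty]=1$ by Theorem \ref{thm:iid}, and $u_n>0$ for all $n$ because $\cR^\xi=\cR$. The identity $u_\infty=\sum_xu_n(x)\,u_\infty\circ T_{n,x}$ and \eqref{restart} give
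\[
\bP(u_\infty>0\,|\,\kS_{0,n})\ge\bP(u_\infty>0)>0.
\]
By L\'evy's zero-one law, $\bP(u_\infty>0)=1$. To obtain \eqref{doob}, let $n\to\infty$ in $\bQ(Z_1=z\,|\,\kS_{0,n})=\eta_{0,0}(z)\,u_{n-1}\circ T_{1,z}/u_n$.

(b) If $\sigma^2=0$, then (v) holds. Let $\sigma^2>0$ and $d_\xi\le2$. The ball $\mathbb B_n$ contains at most $Cn$ points of any coset of $\Gamma$. By the Cauchy--Schwarz inequality, $f_n(\mathbb B_n)\ge1/2$ implies $V_n\ge c/n$. Lemma \ref{lem:sing} and Theorem \ref{thm:iid} give $\xi\notin\cC$.

(c) Under the nondegeneracy assumption, $w_{0,0}=\sum_z\w_{0,0}(z)p(z)/\hat q(z)$ is almost surely constant if and only if $p/\hat q$ is constant on $\cR$. This means $p=\hat q$, that is, $\xi=\xi^*$.
\end{proof}

\section{Spatially correlated environments}\label{sec:corr}

\begin{proof}[Proof of Proposition \ref{prop:corr}]
The function $(1+|x|^2)^{-1}=\int_0^\infty e^{-t(1+|x|^2)}dt$ is positive definite, so the Gaussian field exists. The signs have covariance
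\[
\rho(x)=\frac2\pi\arcsin\frac1{1+|x|^2},\qquad c(1+|x|)^{-2}\le\rho(x)\le C(1+|x|)^{-2}.
\]
Since $\hat q$ is uniform, $p$ does not depend on $\e$, and
\[
\eta_{i,x}(z)=p(z)\bigl(1+\e\theta_{i,x}\langle z,e_1\rangle\bigr),\qquad w_{i,x}=1+\e\theta_{i,x}\langle\xi,e_1\rangle.
\]
Hence $V_n=\e^2\langle\xi,e_1\rangle^2\sum_{x,y}f_n(x)f_n(y)\rho(x-y)$. This is at least $c/n$ when $f_n(\mathbb B_n)\ge1/2$, so Lemma \ref{lem:sing} gives singularity for every $\e$.

Define $K$ and $\bar K$ as in Section \ref{sec:iid}. The Green function $\bar G$ of $\bar K$ satisfies $\bar G(v)\le C(1+|v|)^{2-d}$ \cite[Theorem 4.3.1]{LL10}. Put
\[
\varphi(v)=\sum_{y\in\Gamma}\bar G(v-y)(1+|y|)^{-5/2}.
\]
Then $(1+|v|)^{-5/2}\le\varphi(v)\le C(1+|v|)^{-1/2}$ and $\bar K\varphi(v)=\varphi(v)-(1+|v|)^{-5/2}$. By \eqref{K},
\[
K\varphi(v)\le\bar K\varphi(v)+\e^2\rho(v)\max_{z,z'}\varphi(v+z'-z)\le\varphi(v)-(1-C\e^2)(1+|v|)^{-5/2}.
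\]
For small $\e$ we get $K\varphi\le\varphi$, and \eqref{second} gives $\bE[u_n^2]\le Cn^{5/2}$. By Jensen's inequality,
\[
\cE_n(\bQ)=E^\bQ[\log u_n]\le\log\bE[u_n^2]=O(\log n).
\]
Theorem \ref{thm:eq} now gives $I_{1,a}(\xi)=I_{1,q}(\xi)$.
\end{proof}

\appendix

\section{Growth of the accessible set}\label{app:volume}

\begin{proof}[Proof of Lemma \ref{lem:volume}]
The claim is trivial if $r=0$, so let $r\ge1$. Taking a most likely first step and using \eqref{restart}, we see that $A_{n+1}^\beta$ contains a translate of a copy of $A_n^\beta$. Hence $\bE|A_n^\beta|$ and $\bP(v\in A_n^\beta-A_n^\beta)$ are nondecreasing in $n$. Also $A_n^\beta\uparrow A_n$ as $\beta\downarrow0$. So there are $\beta$, $m$ and a basis $v_1,\dots,v_r$ of $\bV$ such that $\bP(v_j\in A_m^\beta-A_m^\beta)>0$ for each $j$.

Let $\Pi$ be the orthogonal projection onto $\bV$. Let $\bar x(\w)$ be the barycenter of $A_m^\beta$, and put $\bar v=\bE[\Pi\bar x]$. For a unit vector $e\in\bV$, let $x^e(\w)$ be the lexicographically first maximizer of $\langle e,\cdot\rangle$ on $A_m^\beta$. Then $\langle e,x^e-\bar x\rangle$ is at least $|\cR_m|^{-1}$ times the width of $A_m^\beta$ in direction $e$. The expected width is at least $\max_j\bP(v_j\in A_m^\beta-A_m^\beta)|\langle e,v_j\rangle|$. Hence there is $\delta>0$ such that
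\[
\bE\langle e,x^e\rangle\ge\langle e,\bar v\rangle+2\delta\qquad\text{for all unit vectors }e\in\bV.
\]

Fix $v\in\bV$ with $|v-\bar v|\le\delta$. We steer a path so that it tracks the velocity $v$. Put $x_0=0$ and
\[
y_k=\Pi x_k-kv,\qquad x_{k+1}=x_k+x^{e_k}(T_{km,x_k}\w),
\]
where $e_k=-y_k/|y_k|$, or a fixed unit vector if $y_k=0$. Then $x_k\in A_{km}^\beta$, and \eqref{restart} gives
\[
\bE\bigl[|y_{k+1}|^2\,\big|\,\kS_{0,km}\bigr]\le|y_k|^2-2\delta|y_k|+C.
\]
Summing yields $\sum_{k<2n}\bE|y_k|\le Cn$. By Markov's inequality there is $C_1$, independent of $v$ and $n$, such that
\[
\frac1n\sum_{k=n}^{2n-1}\bP\bigl(\operatorname{dist}(kv,\Pi A_{km}^\beta)\le C_1\bigr)\ge\frac12.
\]
Integrate this over the ball $|v-\bar v|\le\delta$ in $\bV$. For $k\ge n$, the set of $v\in\bV$ with $\operatorname{dist}(kv,\Pi A_{km}^\beta)\le C_1$ has $r$-dimensional volume at most $Cn^{-r}|A_{km}^\beta|$. By monotonicity we obtain $\bE|A_{2nm}^\beta|\ge cn^r$, and then the claim for all times.
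\end{proof}

\section{The critical second moment}\label{app:critical}

We prove Proposition \ref{prop:sub} for $\kappa=1$ by a truncated second moment argument. Conditioning on one of two paths is an idea of Birkner \cite{Bir04}. Coarse graining combined with a quadratic statistic comes from work on marginal disorder relevance for pinning models \cite{GLT10,BT10,BS11}. Here the statistic is read along a line parallel to the first path, where the environment is independent of that path.

\begin{proof}[Proof of Proposition \ref{prop:sub} for $\kappa=1$]
We have $\sum_vK(0,v)=1+\sigma^2>1=\sum_vK(0,v)g(v)$. So there is $v_0\ne0$ with $K(0,v_0)>0$ and $g(v_0)<1$. In particular $\bar D$ is transient, and $d_\xi\ge3$. We use the standard estimates
\be\label{green}
\sup_v\bar P_v(\bar D_n=0)\le Cn^{-d_\xi/2},\qquad g(v)\sim c\|v\|^{2-d_\xi}\quad(|v|\to\infty),
\ee
where $\|\cdot\|$ is a suitable Euclidean norm; see \cite[Section 2.3 and Theorem 4.3.1]{LL10}.

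\smallskip
\emph{Step 1: two paths.} Since $Kg=g$, there is a probability measure $\hQ_v$ on the nonnegative levels and two paths $X,X'$, started at $0$ and $v\in\Gamma$, whose law up to time $n$ is
\[
\bP(d\w)\,\frac{g(x_n'-x_n)}{g(v)}\prod_{i<n}\eta_{i,x_i}(x_{i+1}-x_i)\,\eta_{i,x_i'}(x_{i+1}'-x_i').
\]
Write $\hQ=\hQ_0$, and $\hE_v,\hE$ for the expectations. For $E\in\cA_{0,n}$, an event about the environment and $X$,
\be\label{bias}
E^\bQ[u_n(X_n),\,E]=\hQ(D_n=0,\,E),\qquad\text{where }D_n=X_n'-X_n.
\ee
The process $D$ is a Markov chain with kernel $\hat K(v,v')=K(v,v')g(v')/g(v)$. After a stopping time at which $D=v$, the whole system seen from $X$ is an independent copy of $\hQ_v$.

Away from $0$, the chain $D$ is the walk $\bar D$ conditioned to hit $0$. It is therefore irreducible and recurrent on the set $\Gamma_0$ of states accessible from $0$. This set is infinite: it contains $v_0+je$ for all $j\ge0$ if $e\ne0$ is a step of $\bar D$ with $\langle e,v_0\rangle\ge0$.

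Let $\tau$ be the first return time of $D$ to $0$. For $n\ge1$,
\[
\hQ(\tau>n)=\sum_{v\ne0}K(0,v)\bar P_v(n\le\tau_0<\infty).
\]
By \eqref{green} this is at most $Cn^{1-d_\xi/2}$. If $d_\xi=3$ it is also at least $cn^{-1/2}$. Indeed,
\[
\bar P_{v_0}(n<\tau_0<\infty)=\bar E_{v_0}[g(\bar D_n),\,\tau_0>n],
\]
and the event $\{\tau_0=\infty,\ |\bar D_n|\le C\sqrt n\}$ has $\bar P_{v_0}$-probability bounded below if $C$ is large.

Let $N_n(v)=|\{i<n:D_i=v\}|$. Then $\hE[N_n(0)]\le\min\{n,1/\hQ(\tau>n)\}$. Using the second bound if $d_\xi=3$ and the first if $d_\xi\ge4$, we get
\be\label{jump}
\hE[N_{2\ell}(0)]\,\hQ(\tau>j\ell)\le Cj^{-1/2}\qquad\text{for all }j,\ell\ge1.
\ee
Also $\hQ(N_n(0)\le k)\le k\hE[\tau\wedge n]/n\le Ck/\sqrt n$. For $v\in\Gamma_0$, the ratio $N_n(v)/N_n(0)$ converges almost surely to a positive constant. So there is $\delta=\delta(v)>0$ such that
\be\label{visits}
\hQ(N_n(v)\ge\delta\sqrt n)\ge3/4\qquad\text{for all large }n.
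\ee

\smallskip
\emph{Step 2: a statistic.} For $v\ne0$ put
\[
\psi_v=\sum_{z,z'\in\cR^\xi}p(z)\,\eta_{0,v}(z')\,\frac{g(v+z'-z)}{g(v)},
\]
so that $\bE[\psi_v]=1$. By \eqref{green}, $\|\psi_v-w_{0,v}\|_\infty\to0$ as $|v|\to\infty$. Fix $v\in\Gamma_0\setminus\{0\}$ with $\gamma:=\operatorname{Var}_\bP(\psi_v)>0$, and set
\[
\zeta_i=\psi_v\circ T_{i,X_i}-1.
\]
This is a bounded function of the $i$th slab. Under $\bQ$ the $\zeta_i$ are i.i.d.\ and centered, with variance $\gamma$.

Under $\hQ$, given both paths, the $\zeta_i$ are independent with means
\[
m_i=\one\{D_i=v\}\,m(X_{i+1}'-X_i'),\qquad m(z')=\bE[(\psi_v-1)\eta_{0,v}(z')]/p(z').
\]
When $D_i=v$, the next pair of steps has law $p(z)p(z')g(v+z'-z)/g(v)$. Hence
\be\label{drift}
\hE[m_i\,|\,(X_j,X_j')_{j\le i}]=\gamma\one\{D_i=v\}.
\ee
For an integer $M\ge3$ let $\phi(j)=j^{-1/2}\one\{j\le M\}$ for $j\ge1$, and put
\[
\chi_i=\zeta_i\sum_{j=1}^M\phi(j)\zeta_{i-j}\qquad(i\ge M).
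\]

\smallskip
\emph{Step 3: the statistic detects the second path.} We claim that there is $c_1>0$ such that, for all large $M$ and all $\ell\ge\ell_0(M)$,
\be\label{detect}
\hQ\Bigl(\,\sum_{i=M}^{\ell-1}\chi_i\ge c_1\sqrt\ell\log M\Bigr)\ge\frac12.
\ee
Put $\Phi(x)=\sum_{j\ge0}\phi(j+1)\hat K^j(x,v)$ for $x\in\Gamma_0$. By \eqref{visits}, $\sum_{j<n}\hat K^j(v,v)\ge c\sqrt n$, so summation by parts gives $\Phi(v)\ge c\log M$. Since $\phi$ is nonincreasing and at most $1$, for every $s\ge0$ we have
\[
0\le\sum_{j\ge0}\bigl(\phi(j+1)-\phi(j+s+1)\bigr)\hat K^j(v,v)\le s.
\]
Decomposing at the hitting time $\tau_v$ of $v$, we get $0\le\Phi(v)-\Phi(x)\le\hE_x[\tau_v\wedge\Phi(v)]$. Thus $\Phi(x)/\Phi(v)\to1$ as $M\to\infty$, for each $x\in\Gamma_0$. As $D_1$ takes finitely many values, \eqref{drift} gives, for large $M$,
\[
\Theta:=\hE_v\Bigl[m_0\sum_{j=1}^M\phi(j)m_j\Bigr]=\gamma\,\hE_v[m_0\Phi(D_1)]=(\gamma^2+o(1))\Phi(v)\ge4c_2\log M,
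\]
where $c_2>0$ does not depend on $M$.

Fix such an $M$, and write $N=N_\ell(v)$ and $\mathcal X=\sum_{i=M}^{\ell-1}\chi_i$. Up to an error bounded in terms of $M$, the conditional mean $\hE[\mathcal X\,|\,X,X']$ is the sum of $m_i\sum_j\phi(j)m_{i+j}$ over the first $N$ times $i$ at which $D_i=v$. The pieces of the two step sequences between successive visits to $v$ are i.i.d. So these summands form a bounded stationary ergodic sequence with mean $\Theta$. By the ergodic theorem and \eqref{visits}, for large $\ell$ the event
\be\label{goodpaths}
N\ge\delta\sqrt\ell\quad\text{and}\quad\hE[\mathcal X\,|\,X,X']\ge2c_2N\log M
\ee
has probability at least $2/3$.

Expand $\mathcal X$ in the conditionally independent centered variables $\zeta_i-m_i$. The quadratic part has conditional variance at most $C\ell\log M$. The linear part has at most $(2M+1)N$ nonzero coefficients, each bounded in terms of $M$. On \eqref{goodpaths}, Chebyshev's inequality therefore gives
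\[
\hQ(\mathcal X<c_2N\log M\,|\,X,X')\le\frac{C\ell\log M+C_MN}{(c_2N\log M)^2}\le\frac{C}{\log M}+\frac{C_M'}{\sqrt\ell}.
\]
This is at most $1/4$ if first $M$ and then $\ell$ is large. So \eqref{detect} holds with $c_1=c_2\delta$.

\smallskip
\emph{Step 4: coarse graining.} Call an integer $b\ge0$ \emph{marked} if
\[
\max_{t<(b+2)\ell}\ \Bigl|\sum_{i=b\ell+M}^t\chi_i\Bigr|\ge\frac{c_1}2\sqrt\ell\log M.
\]
This event depends only on the slabs with index in $[b\ell,(b+2)\ell)$. Under $\bQ$, the $\chi_i$ are martingale differences with variance at most $C\log M$. Doob's inequality gives
\be\label{null}
\bQ(b\text{ is marked})\le\e_M:=C/\log M.
\ee

Under $\hQ$ define $t_0=0$ and, recursively,
\[
b_k=\lfloor t_k/\ell\rfloor,\qquad t_{k+1}=\min\{n\ge(b_k+2)\ell:D_n=0\}.
\]
If $\sum_{i=t_k+M}^{t_k+\ell-1}\chi_i\ge c_1\sqrt\ell\log M$, then $b_k$ is marked. By \eqref{detect}, $b_k$ is thus marked with conditional probability at least $1/2$ given the history up to $t_k$. This event is decided by time $t_{k+1}$. The Azuma--Hoeffding inequality gives
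\be\label{few}
\hQ(\text{fewer than $k/4$ of $b_0,\dots,b_{k-1}$ are marked})\le e^{-k/8}.
\ee

If $b_{k+1}-b_k\ge j+2$, then an excursion of $D$ from $0$ that is longer than $j\ell$ starts in $[t_k,t_k+2\ell)$. By \eqref{jump}, this has conditional probability at most $Cj^{-1/2}$ given the history up to $t_k$. So the conditional mean of $(b_{k+1}-b_k)^{1/4}$ is bounded by a constant $C_2\ge1$ that depends on neither $M$ nor $\ell$. With $A=(2C_2)^4$, Markov's inequality gives
\be\label{long}
\hQ\Bigl(\,\prod_{j=1}^{k-1}(b_j-b_{j-1})>A^k\Bigr)\le2^{-k}.
\ee

\smallskip
\emph{Step 5: truncation.} Call a sequence of integers $0=b_0'<\dots<b_{k-1}'$, $k\ge1$, \emph{admissible} if its increments are at least $2$ and their product is at most $A^k$. The number of admissible sequences of length $k$ is at most $A^{2k}(\sum_{j\ge2}j^{-2})^{k-1}\le A^{2k}$. Call an admissible sequence \emph{bad} if at least $k/4$ of its terms are marked.

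Let $E_n\in\cA_{0,n}$ be the event that there is no bad sequence with $(b_{k-1}'+2)\ell\le n$, and put $E=\bigcap_nE_n$. Under $\bQ$, the marks along an admissible sequence are independent. By \eqref{null},
\[
\bQ(E^c)\le\sum_{k\ge1}\bigl(2A^2\e_M^{1/4}\bigr)^k<1
\]
if $M$ is large. Fix such an $M$, and then $\ell\ge\ell_0(M)$.

The chain $D$ visits $0$ at most $2\ell$ times in each interval $[t_k,t_{k+1})$. Suppose that $E_n$ holds for some $n\ge t_k$, with $k\ge1$. Since $(b_{k-1}+2)\ell\le t_k$, the sequence $(b_0,\dots,b_{k-1})$ is not bad, so one of the events in \eqref{few} and \eqref{long} occurs. By \eqref{bias},
\[
E^\bQ\Bigl[\one_E\sum_nu_n(X_n)\Bigr]\le\sum_n\hQ(D_n=0,\,E_n)\le2\ell\sum_{k\ge0}\bigl(e^{-k/8}+2^{-k}\bigr)<\infty.
\]
Since $\bQ(E)>0$, the proof is complete.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BHL26}
G.~Barraquand, A.~K. Hartmann, and P.~Le~Doussal.
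Random walks in Dirichlet random environment in dimension $d+1$.
{\tt arXiv:2607.20279}, 2026.

\bibitem{BT10}
Q.~Berger and F.~L. Toninelli.
On the critical point of the random walk pinning model in dimension $d=3$.
{\em Electron. J. Probab.}, 15:654--683, 2010.

\bibitem{Bir04}
M.~Birkner.
A condition for weak disorder for directed polymers in random environment.
{\em Electron. Comm. Probab.}, 9:22--25, 2004.

\bibitem{Bir08}
M.~Birkner.
Conditional large deviations for a sequence of words.
{\em Stochastic Process. Appl.}, 118:703--729, 2008.

\bibitem{BGH10}
M.~Birkner, A.~Greven, and F.~den Hollander.
Quenched large deviation principle for words in a letter sequence.
{\em Probab. Theory Related Fields}, 148:403--456, 2010.

\bibitem{BS10}
M.~Birkner and R.~Sun.
Annealed vs quenched critical points for a random walk pinning model.
{\em Ann. Inst. Henri Poincar\'e Probab. Stat.}, 46:414--441, 2010.

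\bibitem{BS11}
M.~Birkner and R.~Sun.
Disorder relevance for the random walk pinning model in dimension 3.
{\em Ann. Inst. Henri Poincar\'e Probab. Stat.}, 47:259--293, 2011.

\bibitem{CDRRS13}
D.~Campos, A.~Drewitz, A.~F. Ram\'irez, F.~Rassoul-Agha, and T.~Sepp\"al\"ainen.
Level 1 quenched large deviation principle for random walk in dynamic random environment.
{\em Bull. Inst. Math. Acad. Sin. (N.S.)}, 8:1--29, 2013.

\bibitem{CRW26}
J.~Cao, G.~Rang, and J.~Wu.
Disorder thresholds and free energy of Brownian directed polymers with product and radial spatial correlations.
{\tt arXiv:2608.29501}, 2026.

\bibitem{CH06}
P.~Carmona and Y.~Hu.
Strong disorder implies strong localization for directed polymers in a random environment.
{\em ALEA}, 2:217--229, 2006.

\bibitem{Com89}
F.~Comets.
Large deviation estimates for a conditional probability distribution. Applications to random interaction Gibbs measures.
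{\em Probab. Theory Related Fields}, 80:407--432, 1989.

\bibitem{CSY03}
F.~Comets, T.~Shiga, and N.~Yoshida.
Directed polymers in a random environment: path localization and strong disorder.
{\em Bernoulli}, 9:705--723, 2003.

\bibitem{CV06}
F.~Comets and V.~Vargas.
Majorizing multiplicative cascades for directed polymers in random media.
{\em ALEA}, 2:267--277, 2006.

\bibitem{DS89}
J.-D. Deuschel and D.~W. Stroock.
{\em Large deviations}.
Academic Press, Boston, 1989.

\bibitem{Dur10}
R.~Durrett.
{\em Probability: theory and examples}.
Cambridge University Press, fourth edition, 2010.

\bibitem{GLT10}
G.~Giacomin, H.~Lacoin, and F.~L. Toninelli.
Marginal relevance of disorder for pinning models.
{\em Comm. Pure Appl. Math.}, 63:233--265, 2010.

\bibitem{HXX26}
J.~Hong, J.~Xiong, and W.~Xu.
A phase transition and critical persistence for superprocesses in random environments.
{\tt arXiv:2611.36845}, 2026.

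\bibitem{JL24}
S.~Junk and H.~Lacoin.
Strong disorder and very strong disorder are equivalent for directed polymers.
{\tt arXiv:2402.02562}, 2024.

\bibitem{JL25}
S.~Junk and H.~Lacoin.
Coincidence of critical points for directed polymers for general environments and random walks.
{\tt arXiv:2502.04113}, 2025.

\bibitem{LL10}
G.~F. Lawler and V.~Limic.
{\em Random walk: a modern introduction}.
Cambridge University Press, 2010.

\bibitem{RSY13}
F.~Rassoul-Agha, T.~Sepp\"al\"ainen, and A.~Yilmaz.
Quenched free energy and large deviations for random walks in random potentials.
{\em Comm. Pure Appl. Math.}, 66:202--244, 2013.

\bibitem{RSY17}
F.~Rassoul-Agha, T.~Sepp\"al\"ainen, and A.~Yilmaz.
Averaged vs.\ quenched large deviations and entropy for random walk in a dynamic random environment.
{\em Electron. J. Probab.}, 22:1--47, 2017. {\tt arXiv:1607.07000}.

\bibitem{Sep93}
T.~Sepp\"al\"ainen.
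Large deviations for lattice systems. I. Parametrized independent fields.
{\em Probab. Theory Related Fields}, 96:241--260, 1993.

\bibitem{Yil09}
A.~Yilmaz.
Large deviations for random walk in a space-time product environment.
{\em Ann. Probab.}, 37:189--205, 2009.

\bibitem{YZ10}
A.~Yilmaz and O.~Zeitouni.
Differing averaged and quenched large deviations for random walks in random environments in dimensions two and three.
{\em Comm. Math. Phys.}, 300:243--271, 2010.

\bibitem{Yos10}
N.~Yoshida.
Localization for linear stochastic evolutions.
{\em J. Stat. Phys.}, 138:598--618, 2010.

\end{thebibliography}

\end{document}
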